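# Generic breakdown of tree-like integrals of motion in non-Abelian quantum chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disordered chains with non-Abelian symmetry, and chains of non-Abelian anyons, have been proposed to host a quantum critical glass whose integrals of motion are the total charges of nested blocks. Existing arguments against this phase rely on a model for the energy denominators. They predict that tree eigenstates on $L$ sites are mixed by perturbations larger than an inverse power of $L$. We prove an instability at stretched-exponentially small strength, with no assumption about the spectrum. Add to any quasi-local symmetric Hamiltonian a symmetric random perturbation of polylogarithmic range and strength $\exp(-L^{c})$. With probability tending to one, no tree of logarithmic depth then supplies the eigenstates, even after quasi-local dressing. The same holds for the nearest-neighbor random Fibonacci, $\mathrm{SU}(2)_{k\ge3}$ and Heisenberg chains at any disorder strength, for dressings that are weak at the root bond. For local Hamiltonians that do have balanced tree eigenstates, typical states have a Thouless parameter that grows as a power of $L$, instead of logarithmically.

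## I. Introduction

A many-body localized chain avoids thermalization because it has a complete set of quasi-local integrals of motion (IOMs) [1]. This structure conflicts with unbroken non-Abelian symmetry, since localized non-Abelian charges would produce a large and fragile degeneracy [2]. The excited-state renormalization group (RSRG-X) offers an alternative, the *quantum critical glass* (QCG), in which the charges fuse hierarchically [3,4]. Its eigenstates are described by trees. The total charge of each block of the tree is supposed to become an exact IOM after dressing by a quasi-local unitary [5].

The stability of tree states was studied for $\mathrm{SU}(2)$ in Refs. [5,6], and for finite groups and anyons by Ware, Abanin and Vasseur [7]. These works fix the shape of the tree and estimate the Thouless parameter [8]
$$\mathcal G^V_{ab}=\ln\left|\frac{V_{ab}}{E_a-E_b}\right| \tag{1}$$
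of a local operator $V$. Reference [7] finds $\mathcal G\sim\gamma'\ln L$ and concludes that perturbations of strength $\lambda\gtrsim L^{-\gamma'}$ destabilize the tree states. For Fibonacci anyons its exponents give $\gamma'\approx0.34$.

That argument leaves three points open. The energies of connected states are assumed to be spread uniformly, which was tested numerically in one model. The positivity of $\gamma'$ is established example by example. Finally, mixing of bare tree states does not by itself exclude a dressed version of the same tree, or a different tree.

Later work has examined finite $\mathrm{SU}(N)$ chains numerically [9,10] and classified symmetry constraints on localization [11]. There are also proofs that large classes of clean chains lack conserved quantities built from strictly local terms [12,13]. To our knowledge none of this settles the three points above.

In this paper we show that locality itself controls the relevant energy denominators, and we use this to exclude all dressed trees at once. As in Refs. [5,7], the tree has the same shape for all eigenstates of a given sample.

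Section II states the results. In Sec. III we show that conserving the charges of long blocks forces a near degeneracy, a quantitative form of the mechanism of Ref. [2]. In Secs. IV and V we find a local operator that splits this degeneracy, using the matrix element formula of Ref. [7]. In Sec. VI we show that the degeneracy therefore survives only on a very small set of couplings, in the spirit of a Wegner estimate [14]. The appendices check our hypotheses in examples, treat $\mathrm{SU}(2)$, and prove that the exponent of Ref. [7] is positive whenever the transferred charge is non-Abelian.

## II. Criteria for instability of tree eigenstates

### A. Chains

The charges $a,b,\dots$ are the simple objects of a unitary braided fusion category. This covers both the irreps of a finite group and anyons. They have dimensions $d_a$, with $\mathcal D^2=\sum_ad_a^2$, and the vacuum is $\mathbf 1$. Each site carries an object $X$ of dimension $d$ whose powers contain every charge.

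All operators below are symmetric. Those on an interval $I$ form the algebra $\mathcal A(I)=\mathrm{End}(X^{\otimes|I|})$, of dimension at most $d^{2|I|}$. With $\mathrm{Tr}$ the quantum trace, the infinite-temperature average is $\langle V\rangle=\mathrm{Tr}\,V/d^L$. We write $\langle V,W\rangle=\langle V^\dagger W\rangle$, $\|V\|_2^2=\langle V,V\rangle$, and $\|V\|$ for the operator norm.

We need two properties of the fusion data.

**(a)** For each $q\ne\mathbf 1$ and all large $n$, some $e\subset X^{\otimes n}$ is such that $e\otimes q$ contains a charge other than $e$.

**(b)** There are a charge $q\neq\mathbf 1$ and a set $S$ of charges, including some $b_0\subset X$, with $N_{bq}^b>0$ for all $b\in S$. For each $b\in S$ and $n\ge1$, either $\mathbf 1\subset X^{\otimes n}$, or there are $a\subset X^{\otimes n}$ and $f\in S$ with
$$N_{ab}^f=N_{bq}^b=N_{fq}^f=1,\qquad (F^{abq}_f)_{fb}\ne0 .$$

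Let $\theta\in(0,1]$ be the smallest modulus of the $F$-symbols used in (b), with $\theta=1$ if none is needed. Appendix A verifies (a) and (b) for:

- $\mathrm{SU}(2)_k$ and $\mathrm{SO}(3)_k$ chains for every $k\ge3$, including the Fibonacci chain;
- the dihedral groups $\mathrm D_n$ for every odd $n\ge 3$;
- every finite non-Abelian group and every non-Abelian anyon theory, when $X$ contains the vacuum.

These include all the chains for which Ref. [7] reports a positive exponent.

Fix $0<\kappa\le1$ and $A>0$, and put $\varepsilon(r)=L^Ae^{-r^\kappa}$. Positive constants $c,C$ depend only on $\kappa$, $A$ and the chain, and may change from line to line. Let $H_0=\sum_Ih_I$, with Hermitian $h_I\in\mathcal A(I)$, be any Hamiltonian such that
$$\sum_{|I|>r}\|h_I\|\le\varepsilon(r)\qquad(r\ge0). \tag{2}$$
We perturb it to
$$H=H_0+\sum_{|I|=\rho}\sum_jg_{I,j}\,v_{I,j}. \tag{3}$$
For each $I$, the $v_{I,j}$ are an orthogonal Hermitian basis of $\mathcal A(I)$ with $\|v_{I,j}\|=1$. The couplings $g_{I,j}\in[-1,1]$ are independent. Each falls in any interval of length $t$ with probability at most $(t/\lambda)^\zeta$, where $0<\zeta\le1$. A uniform distribution of width $\lambda$ has $\zeta=1$. The power-law distributions used to model strong disorder have small $\zeta$.

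### B. Dressed trees

A tree is a nested binary subdivision of the chain into blocks. The projector onto total charge $a$ in a block $Q$ is $P_Q^a$. It commutes with $\mathcal A(Q)$ and with the algebra of any disjoint interval.

Let a block $\Lambda$ of $m$ sites split into its two children at the cut $x$. The smaller blocks that end at $x$, and those that begin at $x$, form two nested sequences, the *spines*. Each spine block larger than one site is the union of the previous one and a *side branch*.

The *path* of $\Lambda$ consists of $\Lambda$, the spines and the side branches. Its *size* is $m$ and its *depth* is the number of spine blocks. If the depth is at most $D$, the ends of these blocks form a set $\Gamma$ of at most $D+1$ cuts. The trees of Refs. [5,7] have $D=O(\ln L)$.

Let $\mathcal N_\Gamma$ be the tensor product of the algebras of the intervals into which $\Gamma$ divides the chain. We call a unitary $U$ *local along the path* if, for every $r\geq1$,
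$$\|U-u_rw_r\|_2\le\varepsilon(r). \tag{4}$$
Here $w_r$ is a unitary in $\mathcal N_\Gamma$. The factor $u_r$ is a product of unitaries, one on each connected component of the set of sites within distance $r$ of $\Gamma$.

This is the usual factorization of a shallow circuit or of a finite-time local evolution [15]. It allows stretched-exponential tails and arbitrary behavior between the cuts. It also imposes essentially nothing at distances below $(A\ln L)^{1/\kappa}$, so resonant regions of that size are permitted.

A path is *$\delta$-conserved* if some such $U$ satisfies
$$\|[H,UP_Q^aU^\dagger]\|_2\le\delta \tag{5}$$
for all blocks $Q$ of the path and all $a$. If the eigenstates of $H$ are dressed tree states, then (5) holds with $\delta=0$.

### C. Results

**Result 1.** *Let $D\ge\ln L$ and $\rho=\lceil C_0D^{1+1/\kappa}\rceil\le L$, with $C_0$ a large constant. The probability that $H$ has any $\delta$-conserved path of size $m$ and depth at most $D$ is at most*
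$$e^{CD^p}\left(\frac{\delta+e^{-c(m/D)^\kappa}}{\lambda}\right)^{\zeta},\qquad p=1+\frac1\kappa+\frac1{\kappa^2}. \tag{6}$$

The tree and the dressing may both depend on the disorder. Take $m=L$, $D=O(\ln L)$ and $\lambda=\exp(-L^{\kappa'})$ with any $\kappa'<\kappa$. Dressed tree eigenstates then exist with probability at most $\exp(-L^{\kappa-o(1)})$.

Equivalently, a perturbation of strength $\lambda$ removes them beyond a length $(\ln\lambda^{-1})^{1/\kappa+o(1)}$. The corresponding length in Ref. [7], for a two-site perturbation, is $\lambda^{-1/\gamma'}$. Result 1 also applies to a fixed ensemble with random terms of strength $e^{-\mu r}$ at every range $r$, for any sufficiently large $\mu$: one conditions on all ranges other than $\rho$.

The non-Abelian structure is essential. For $H_0=\sum_ib_i\sigma_i^z$ with independent uniform fields, all first-order denominators exceed $L^{-2}3^{-\rho}$ with probability at least $1-1/L$. For small $\lambda$, one Schrieffer–Wolff rotation then achieves $\delta\le\lambda^2e^{C\rho}$. For our chains, Eq. (6) shows that at fixed $\zeta$ no dressing typically does better than $\delta=\lambda e^{-\mathrm{polylog}\,L}$.

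**Result 2.** *Let the fusion rules be multiplicity free, $D\ge\ln L$ and $\rho=2$. Then (6) bounds the probability of a $\delta$-conserved path whose dressing is weak at the cut $x$, in the sense of Eq. (17).*

With $H_0=0$, this covers the nearest-neighbor random Fibonacci and $\mathrm{SU}(2)_k$ chains themselves. Appendix B extends Results 1 and 2 to $\mathrm{SU}(2)$.

The last result addresses the criterion of Ref. [7] directly.

**Result 3.** *Let $H$ obey (2) and have eigenstates $U|a\rangle$, where $|a\rangle$ is a tree basis. Suppose the tree has $M$ disjoint blocks of at least $m\ge CD$ sites, whose paths have depth at most $D$ and along which $U$ is local. Then, outside a set of states of infinite-temperature weight at most $\exp(-Me^{-CD})+2/L$, every eigenstate $a$ has a partner $b$ with*
$$\mathcal G^V_{ab}\ge c(m/D)^\kappa-C(D+\ln L) \tag{7}$$
*for some $V$ with $\|V\|\le1$. This $V$ acts on two sites if $U=1$, and on $O(D(D+\ln L)^{1/\kappa})$ consecutive sites in general.*

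A balanced tree has $M=L/m$ and $D=2\log_2m$. Choosing $m=L^\chi$ with a small constant $\chi$ gives $\mathcal G\ge L^{\chi\kappa-o(1)}$ for almost all states.

## III. Structure of the forced degeneracies

### A. Block charges detect every coupling across a cut

Let $M_1$ and $M_2$ be the objects on the two sides of a cut $y$. There is an orthogonal decomposition
$$\mathrm{End}(M_1\otimes M_2)=\bigoplus_q\mathrm{Hom}(M_1,M_1\otimes q)\otimes\mathrm{Hom}(q\otimes M_2,M_2), \tag{8}$$
in which $s\otimes t$ stands for $(1\otimes t)(s\otimes1)$. This operator has squared Hilbert–Schmidt norm $\mathrm{Tr}(s^\dagger s)\mathrm{Tr}(t^\dagger t)/d_q$, and we say that it *transfers* the charge $q$.

The summand $q=\mathbf 1$ is the algebra $\mathcal N_y$, and we write $E_y$ for the orthogonal projection onto it. Each summand is preserved by left and right multiplication by $\mathcal N_y$, and by adding idle sites at either end.

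For a block $Q$, define the orthogonal projection $\mathcal P_QV=\sum_eP_Q^eVP_Q^e$. Expanding the commutators gives
$$\sum_e\big\langle[W,P_Q^e],[V,P_Q^e]\big\rangle=2\big\langle(1-\mathcal P_Q)W,V\big\rangle. \tag{9}$$

**Lemma 1.** *There are constants $c_1\in(0,1]$ and $n_0$ with the following property. Let $y$ be an end of $Q$. If $E_yW=0$ and $W$ acts on an interval that avoids the $n_0$ sites at the other end of $Q$, then*
$$\|(1-\mathcal P_Q)W\|_2^2\ge c_1\|W\|_2^2 .$$

*Proof.* Take $y$ to be the right end; the other case is the mirror image. Write the object on $Q$ as $X^{\otimes n}\otimes M_1$, where $W$ avoids the first $n\ge n_0$ sites. Since $P_Q^e\in\mathcal N_y$, the map $\mathcal P_Q$ preserves each summand of (8) and acts only on the factor $s$. Expanding in an orthogonal basis of $t$'s, it suffices to treat a single term $s\otimes t$ with $q\ne\mathbf 1$.

Let $p_a(n)$ be the probability that $n$ sites have total charge $a$. Then
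$$\frac{\|\mathcal P_QW\|_2^2}{\|W\|_2^2}=\sum_ap_a(n)\sum_e\frac{\mathrm{Tr}(s_{a,e}^\dagger s_{a,e})}{d_a\mathrm{Tr}(s^\dagger s)}, \tag{10}$$
where $s_{a,e}=(P^e\otimes1_q)(1_a\otimes s)P^e$ and $P^e$ acts on $a\otimes M_1$. The inner sum lies in $[0,1]$.

The distribution $p_a(n)$ is that of an irreducible finite Markov chain with transition probabilities $N_{aX}^bd_b/(d_ad)$ and stationary law $d_a^2/\mathcal D^2$. If its period is $T$, then $p_a(n)$ approaches $Td_a^2/\mathcal D^2$ on the cyclic class occupied at time $n$. For $e$ in the class of $Q$, only charges $a$ in that occupied class can have $s_{a,e}\neq0$.

The orthogonality of $F$-symbols, derived in Appendix A, gives
$$\sum_ad_a\mathrm{Tr}(s_{a,e}^\dagger s_{a,e})=\frac{d_e^2N_{eq}^e}{d_q}\mathrm{Tr}(s^\dagger s). \tag{11}$$
As $n\to\infty$, Eq. (10) therefore approaches $\sum_e(Td_e^2/\mathcal D^2)\,N_{eq}^e/d_q$, uniformly in $s$ and $M_1$. The sum runs over the class of $Q$, where the weights in parentheses add to one.

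Now $N_{eq}^e\le d_q$ always, and by (a) the inequality is strict for some $e$ in each class. There are finitely many classes and charges, so (10) is at most $1-c_1$ for $n\ge n_0$. ∎

### B. Additional conserved operators

Fix a $\delta$-conserved path of size $m$ and depth at most $D$, and put
$$R=\left\lfloor\frac{m}{16(2D+3)}\right\rfloor,\qquad\delta_1=\delta+(1+\|H\|)\,\varepsilon(R).$$
We assume $m\ge16n_0$ and $R\ge\rho$, or just $R\ge1$ when there is no random term. If this fails, then $(m/D)^\kappa\le CD^p$, and the bound (6) exceeds one for large $C$.

Let $H_R$ keep the terms of $H$ of range at most $R$, and put $H'=u_R^\dagger H_Ru_R$. Every projector $P$ of the path commutes with $w_R$. Equations (2), (4) and (5) then give
$$\|[H',P]\|_2\le4\delta_1 .$$
Moreover, $H'$ is a sum of terms on intervals of at most $R+2R(D+1)\le m/16$ sites.

Let $B$ and $B'$ be the largest blocks with fewer than $m/4$ sites on the left and right spines. Their ends are three cuts $x_-<x<x_+$. Each of these is an end of a path block with at least $m/8$ sites:

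- For $x$, take the larger child $K$ of $\Lambda$.
- For $x_-$, take $\Lambda$ if $B$ is a child of $\Lambda$. Otherwise $x_-$ separates the two children of the parent of $B$, which has at least $m/4$ sites, and we take the larger one.
- The cut $x_+$ is treated in the same way.

Let $y$ be one of the three cuts and $Q$ the corresponding long block. The operator $(1-E_y)H'$ is supported within $m/16$ sites of $y$, and $E_y$ commutes with $\mathcal P_Q$. Lemma 1 and Eq. (9) give
$$c_1\|(1-E_y)H'\|_2^2\le\|(1-\mathcal P_Q)H'\|_2^2\le C\delta_1^2 .$$
Applying the three projections $E_y$ in turn shows that $H'$ is within $C\delta_1$ of $\mathcal N_{\{x_-,x,x_+\}}$. Hence every $O$ that commutes with this algebra obeys
$$\|[H',O]\|_2\le C\delta_1\|O\|. \tag{12}$$

In particular, the fusion channel of $B$ with $B'$ is almost conserved. It does not commute with the tree IOM $P_K^e$, and this is the forced degeneracy.

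## IV. Exact matrix elements within the degenerate multiplets

Take $q$ and $S$ from (b). For $b\in S$, fix an isometry $s_b:b\to b\otimes q$ and a coisometry $t_b:q\otimes b\to b$.

Write the spines up to $B$ and $B'$ as $B_0\subset\dots\subset B_{k_*}=B$ and $B_0'\subset\dots\subset B'_{k_*}=B'$, repeating the last block of the shorter one. Give both single sites the charge $b_0$ and work upward. If a side branch can have charge $\mathbf 1$, choose that charge, so that the spine charge is unchanged. Otherwise choose $a$ and $f$ as in (b). The same choices work on the right spine, because braiding equates the moduli of an $F$-symbol and its mirror image.

Let $b_k,b_k'$ be the resulting spine charges. Let $\Pi_k$ be the product of the projectors onto all charges chosen within $B_k$ and $B_k'$.

Define $O_k$ to act as $(1\otimes t_{b_k'})(s_{b_k}\otimes1)$ on the total charges of $B_k$ and $B_k'$, as the identity on their multiplicity spaces, and as zero in other charge sectors. It commutes with $\mathcal A(B_k)$ and $\mathcal A(B_k')$, and $\|O_k\|\le1$. Our perturbation is $V_0=O_0$, the two-site operator $O^q$ of Ref. [7].

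Consider one step, and let $\iota:f\to a\otimes b$ be the fusion isometry. By the definition of the $F$-symbol, up to a phase,
$$(\iota^\dagger\otimes1_q)(1_a\otimes s_b)\,\iota=(F^{abq}_f)_{fb}\,s_f .$$
The coefficient is $1$ when $a=\mathbf 1$. Induction on $k$ gives
$$h_k:=\Pi_kV_0\Pi_k=\eta_k\Pi_kO_k,\qquad\|h_k\|_2^2=\frac{|\eta_k|^2\langle\Pi_k\rangle}{d_q}, \tag{13}$$
with $|\eta_k|\ge\theta^{2k}$. This is the product formula of Ref. [7] with the lower labels held fixed. We drop the index when $k=k_*$.

The probability $\langle\Pi\rangle$ is a product of at most $2D$ factors of the forms $p_a(n)$ and $d_f/(d_ad_b)$. By the convergence used in Lemma 1, the nonzero values of $p_a(n)$ are bounded below. Hence $\|h\|_2^2\ge e^{-CD}$.

The operator $h$ transfers $q\ne\mathbf 1$ across $x$ and avoids the far $m/4$ sites of $K$, so Lemma 1 applies to it. Put $Y_0=P_K^e$ and $Z_0=[h,Y_0]$. Both have norm at most one. Since $\Pi$ commutes with $Y_0$, Lemma 1 and Eq. (9) show that for some $e$
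$$\langle Z_0,[V_0,Y_0]\rangle=\|Z_0\|_2^2\ge e^{-CD}. \tag{14}$$

For every $e$, the operators $Y_0$ and $Z_0$ are built from $O(D)$ path projectors and from $O_{k_*}$, to which (12) applies. Their commutators with $H'$ are therefore at most $CD\delta_1$ in $\|\cdot\|_2$.

They also commute with $\mathcal N_\Gamma$. Thus $Y=UY_0U^\dagger$ and $Z=UZ_0U^\dagger$ lie within $2\varepsilon(r)$ of $u_rY_0u_r^\dagger$ and $u_rZ_0u_r^\dagger$, for every $r$. Taking $r=R$ gives
$$\|[H,Y]\|_2,\ \|[H,Z]\|_2\le\delta_2:=CD\delta_1. \tag{15}$$

## V. Size of dressed matrix elements and energy denominators

### A. General dressing

Set $V=u_rV_0u_r^\dagger$, which acts on at most $2r(D+1)$ consecutive sites. Then $\langle Z,[V,Y]\rangle$ differs from (14) by at most $8\varepsilon(r)$. For $D\ge\ln L$, a choice $r=O(D^{1/\kappa})$ gives
$$|\langle Z,[V,Y]\rangle|\ge e^{-CD}. \tag{16}$$
The constant $C_0$ in Result 1 is chosen so that $V$ fits within $\rho$ sites.

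### B. Weak dressing

We call $U$ *weak at $x$* if
$$U^\dagger V_0U-V_0=\sum_{k=0}^{k_*}W_k,\qquad\sum_k\theta^{-2k}\|W_k\|\le\frac{c_1}{4d_q}, \tag{17}$$
where $W_k\in\mathcal A(B_k\cup B_k')$ for $k<k_*$ and $W_{k_*}$ has arbitrary support. The threshold does not depend on $L$. It is met, for example, if $\|W_k\|\le\epsilon\exp(-2^{\psi k})$ with $\psi>0$ and $\epsilon$ a small constant. This is the decay suggested by RSRG-X at strong disorder.

We show that (16) then holds with the bare operator $V=V_0$. Put $G=(1-\mathcal P_K)h$, so that $\langle G,V_0\rangle=\|G\|_2^2\ge c_1\|h\|_2^2$. Writing $\Pi=\Pi_k\Pi_>$, we have
$$G=\eta_k\Pi_kG',\qquad G'=(1-\mathcal P_K)(\Pi_>O_k\Pi_>).$$
The operator $G'$ commutes with $\mathcal A(B_k)$ and $\mathcal A(B_k')$, lives in the sector $(b_k,b_k')$, and transfers $q$. Its orthogonal projection onto $\mathcal A(B_k\cup B_k')$ has the same three properties. Without fusion multiplicities, it must be a multiple of $O_k$.

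The projection of $G$ is thus a multiple of $h_k$. For $k<k_*$, Eq. (13) gives
$$\frac{|\langle G,W_k\rangle|}{\langle G,V_0\rangle}=\frac{|\langle h_k,W_k\rangle|}{\|h_k\|_2^2}\le d_q\theta^{-2k}\|W_k\| .$$
For $k=k_*$ we use $|\langle G,W_k\rangle|\le2|\eta|\langle\Pi\rangle\|W_k\|$, which gives the same bound multiplied by $2/c_1$.

Summing, $|\langle G,U^\dagger V_0U\rangle|\ge\frac12\langle G,V_0\rangle$. By (9), Eq. (16) holds with $V=V_0$ for some $e$.

### C. The Thouless parameter

We now prove Result 3. Construct $Z_0$ for each of the $M$ blocks. It changes only labels on the path, so each of its columns in the tree basis has at most $e^{CD}$ nonzero entries. Each column has norm at most one.

By (14), a set of states of weight at least $e^{-CD}$ has an entry with $|(Z_0)_{ba}|\ge z$, where $z=e^{-CD}$. This property depends only on the labels inside the block, and the average $\langle\cdot\rangle$ factorizes over disjoint blocks. It therefore holds in at least one block, except for states of total weight at most $\exp(-Me^{-CD})$.

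Take $V=u_rV_0u_r^\dagger$ with $2L\varepsilon(r)\le z/2$, or $V=V_0$ if $U=1$. Since $w_r$ commutes with $\Pi$ and $h$,
$$\|\Pi U^\dagger VU\Pi-h\|_2\le2\varepsilon(r).$$
Also $\|[U^\dagger HU,Z_0]\|_2\le\delta_2$ by (15). Apply Markov's inequality to both operators in all $M\le L$ blocks. Outside a set of weight $2/L$, their columns have norms at most $z/2$ and $L\delta_2$ respectively.

A nonzero entry of $Z_0$ equals $\pm h_{ba}$. For the remaining states we thus have $|V_{ba}|\ge z/2$ and $|E_a-E_b|\le L\delta_2/z$. Inserting $\delta=0$ and $\|H\|\le L^A$ in $\delta_2$ gives (7). ∎

## VI. Direct counting of couplings

Equations (15) and (16) say that $H$ has a degeneracy that a local coupling splits at first order. Ordinary perturbation theory cannot exploit this, because the many-body level spacing is smaller still. We instead bound the number of times the degeneracy can recur as that coupling varies.

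**Lemma 2.** *Let $H(g)=H(0)+gv$, with $v$ Hermitian and $\|v\|\le1$. Let $\mathcal S$ be a fixed space of operators of dimension at most $n$. Call $g$ exceptional if there are $Y,Z$ with $\|Y\|_2,\|Z\|_2\le1$ that satisfy (15) for $H(g)$ and*
$$|\langle Z,[v,Y]\rangle|\ge\sigma,\qquad\mathrm{dist}_2(Y,\mathcal S)\le\sigma/8 .$$
*Then the exceptional values are covered by $2n$ intervals of length $32n\delta_2/\sigma$.*

*Proof.* Suppose that $g_1,\dots,g_{2n}$ are exceptional and pairwise separated by at least $\Delta=16n\delta_2/\sigma$. Form the matrix $J_{jk}=\langle Z_j,[v,Y_k]\rangle$. Commutation with a Hermitian operator is self-adjoint, so
$$(g_j-g_k)J_{jk}=\langle[H(g_j),Z_j],Y_k\rangle-\langle Z_j,[H(g_k),Y_k]\rangle .$$
The off-diagonal entries are therefore at most $2\delta_2/\Delta$ in modulus, and the off-diagonal part of $J$ has norm at most $\sigma/4$. The diagonal entries have modulus at least $\sigma$. Hence every singular value of $J$ is at least $3\sigma/4$.

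Replace each $Y_k$ by its projection $Y_k'$ onto $\mathcal S$. This gives a matrix $J'$ of rank at most $n$. The difference $J-J'$ is a product of two matrices, one with rows given by the $Z_j$ and one with columns $[v,Y_k-Y_k']$. Their Hilbert–Schmidt norms are at most $\sqrt{2n}$ and $\sqrt{2n}\,\sigma/4$. So $J-J'$ has trace norm at most $n\sigma/2$.

On the other hand, $J-J'$ agrees with $J$ on the kernel of $J'$, which has dimension at least $n$. Its trace norm is thus at least $3n\sigma/4$, a contradiction.

A maximal $\Delta$-separated set of exceptional values therefore has fewer than $2n$ points. The intervals of radius $\Delta$ around them give the cover. ∎

The number of intervals depends on the space needed to approximate $Y$ to accuracy $\sigma$. It does not depend on the dimension of the many-body Hilbert space.

*Proof of Results 1 and 2.* Suppose $H$ has a path as in the statement. Section V provides $Y$, $Z$ and an operator $V$ on an interval $I$ of $\rho$ sites that satisfy (15) and (16).

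Every nonzero projector in $\mathcal A(I)$ has average at least $d^{-\rho}$, so $\|v_{I,j}\|_2^2\ge d^{-\rho}$. The moduli of the coefficients of $V$ in this basis then add to at most $d^{2\rho}$. Consequently some basis element $v$ has
$$|\langle Z,[v,Y]\rangle|\ge\sigma:=e^{-CD}d^{-2\rho}.$$

Choose $r'=O((\rho+D)^{1/\kappa})$ with $2\varepsilon(r')\le\sigma/8$. Let $\mathcal S$ be spanned by the products $WP_K^eW'$, where $W$ and $W'$ lie in the tensor product of the algebras of the components of the $r'$-neighborhood of $\Gamma$. This space contains $u_{r'}Y_0u_{r'}^\dagger$, so $Y$ is within $\sigma/8$ of it. Its dimension is at most
$$n=\big\lceil d^{8r'(D+1)}\big\rceil\le e^{CD^p}.$$

The space $\mathcal S$ depends only on $\Gamma$, $x$ and $e$, and not on $U$ or on the couplings. Also $\|H\|\le L^A+Ld^{2\rho}$, so uniformly in the couplings
$$\delta_2\le e^{C(\rho+D)}\big(\delta+e^{-c(m/D)^\kappa}\big).$$

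Fix $\Gamma,x,e$ and $v$, and condition on every coupling except that of $v$. By Lemma 2, the remaining coupling is exceptional with probability at most $2n\,(32n\delta_2/\sigma\lambda)^\zeta$.

There are at most $e^{CD\ln L}d^{2\rho}\le e^{CD^p}$ choices of $(\Gamma,x,e,v)$. Summing over them gives (6). ∎

## VII. Conclusion

A local Hamiltonian can conserve the non-Abelian charges of long blocks only by nearly decoupling those blocks. The resulting splittings are stretched-exponentially small, while a fixed tree always contains states in which a local operator produces a far larger splitting. Tree-like IOMs therefore require fine tuning to stretched-exponential accuracy. This establishes an instability of the kind proposed in Refs. [5,7], at much weaker perturbations and without a hypothesis on level spacings. It also excludes a rearrangement into another dressed tree of logarithmic depth.

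We have not proved thermalization. Nor do the results exclude trees whose large-scale shape changes from one eigenstate to another, a possibility that Refs. [5,7] also set aside. Power-law tails, such as those of the fixed-point Hamiltonian in Ref. [5], fall outside Eqs. (2) and (4). For strictly nearest-neighbor disorder we need the weak dressing condition (17). Finally, the Majorana chain violates condition (a), as it must, since a dimerized Majorana chain can localize.

## Appendix A: Properties of $F$-symbols

### 1. Orthogonality

Equation (11) is a form of the standard orthogonality of $6j$-symbols [16]. To derive it, write $P^e=\sum_\alpha\alpha\alpha^\dagger$ with orthogonal isometries $\alpha:e\to a\otimes M_1$. Let $\gamma$ run over a trace-orthonormal basis of $\mathrm{Hom}(e,e\otimes q)$. Then
$$\mathrm{Tr}(s_{a,e}^\dagger s_{a,e})=\sum_{\alpha,\beta,\gamma}\big|\mathrm{Tr}\,\gamma^\dagger(\beta^\dagger\otimes1_q)(1_a\otimes s)\alpha\big|^2 .$$

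Bending the $M_1$ lines preserves Hilbert–Schmidt norms and turns each trace into an inner product of two vectors in $\mathrm{End}(e\otimes\bar M_1)$. The first vector joins $\alpha$ and $\beta$ along $a$. As $a,\alpha,\beta$ vary, these vectors form an orthogonal basis with squared norms $d_e^2/d_a$. The second vector joins $\gamma$ and $s$ along $q$, and has squared norm $\mathrm{Tr}(s^\dagger s)/d_q$.

Parseval's identity, summed over the $N_{eq}^e$ values of $\gamma$, gives (11).

### 2. Conditions (a) and (b)

Condition (a) holds with $e=\mathbf 1$ whenever all large powers of $X$ contain the vacuum. This covers every case below except $\mathrm{SU}(2)_k$. We also use the standard value
$$\big|(F^{a\bar bb}_a)_{c\mathbf 1}\big|^2=\frac{d_c}{d_ad_b} \tag{A1}$$
and its mirror image.

*Sites containing the vacuum.* Choose $b_0\subset X$ with $d_{b_0}>1$ and any nontrivial $q\subset\bar b_0\otimes b_0$. Then (b) holds with $S=\{b_0\}$.

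*$\mathrm{SU}(2)_k$, $k\ge3$, with spin-$\frac12$ sites.* In (a), take spin $0$ for even $n$ and spin $\frac12$ for odd $n$. The product $\frac12\otimes q$ contains $q+\frac12$ if $0<q<k/2$, and equals $(k-1)/2\neq\frac12$ if $q=k/2$.

In (b), take $q$ to be spin $1$ and $S=\{\frac12,1\}$. Even side branches can be singlets. For odd ones, take $a=\frac12$ and let $f$ be the element of $S$ other than $b$. The matrices $F^{\frac12\frac121}_1$ and $F^{\frac1211}_{1/2}$ are $2\times2$ unitaries. In each, the required entry shares a row or column with an entry of squared modulus $1/d_1$, by (A1), where $d_1>1$ is the dimension of spin $1$. Hence $\theta^2=1-1/d_1>0$.

*$\mathrm{SO}(3)_k$, $k\ge3$, with spin-$1$ sites.* Every side branch of at least two sites can be a singlet. For a single site, take $a,b,f,q$ all equal to spin $1$. The $F$-symbol is then the triangle coefficient, of modulus $|d_1-2|/(d_1-1)$ [17]. It vanishes only for $k=4$. In that case take $q$ to be spin $2$, which is invertible and fixes spin $1$, so that the $F$-symbol is a phase.

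*$\mathrm D_n$, $n$ odd, with $X$ the fundamental irrep.* Take $q$ to be the sign irrep and $S$ the set of two-dimensional irreps. For $b\in S$ and any $a$, the product $a\otimes b$ contains a member of $S$ with multiplicity one. Since $q$ is invertible and fixes each member of $S$, the $F$-symbol is again a phase.

## Appendix B: Extension to $\mathrm{SU}(2)$

For spin-$\frac12$ chains with $\mathrm{SU}(2)$ symmetry, Results 1 and 2 hold with $D$ replaced by $D^2$ and $m$ by $\sqrt m$, both in (6) and in the choice of $\rho$. Result 2 then covers the random-bond Heisenberg chain. Three changes are needed.

First, we reprove Lemma 1. Here $p_a(n)=d_a^2w(a)$, with
$$w(a)=\frac{1}{(n+1)2^n}\binom{n+1}{n/2-a}.$$
This function is decreasing in $a$, is at most $Cn^{-3/2}$, and has sum at most $1/n$.

Suppose $s$ involves only spins of $M_1$ up to $\ell/2$, where $\ell$ has the parity of the number of sites in $M_1$. Then $s_{a,e}$ vanishes unless $a\ge e-\ell/2$. The transferred spin is a nonzero integer, so $d_q\ge3$.

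All terms in (10) are nonnegative. We may therefore replace $w(a)$ by its maximum over $a\ge e-\ell/2$ and apply (11). Minkowski's inequality then bounds (10) by
$$\frac13\Big[\sum_a(d_a+\ell)^2w(a)+\frac{C\ell^3}{n^{3/2}}\Big]\le\frac13\Big[\Big(1+\frac{\ell}{\sqrt n}\Big)^2+\frac{C\ell^3}{n^{3/2}}\Big].$$
This is at most $\frac12$ when $\ell\le c\sqrt n$. In Sec. III we ensure this by taking $R=\lfloor c\sqrt m/D^2\rfloor$. In Sec. IV the spine charges are $\frac12$ or $1$, so $\ell\le2$.

Second, the labeling of Appendix A applies with $\theta^2=2/3$, but a side branch now takes its required spin with probability at least $cL^{-3/2}$. Thus $\|h\|_2^2\ge e^{-CD\ln L}\ge e^{-CD^2}$.

Third, sums over $e$ have at most $L$ terms, and these factors are absorbed in $e^{CD^2}$. The remaining steps are unchanged.

## Appendix C: Positivity of the Lyapunov exponent difference

For multiplicity-free fusion rules, Ref. [7] defines $\gamma_q=\xi_q-\nu$, and $\gamma'$ is a positive multiple of the largest available $\gamma_q$. Here $\nu=\sum_ap_a\log_2d_a$ with $p_a=d_a^2/\mathcal D^2$. The number $\xi_q$ is the leading Lyapunov exponent, in base 2, of the matrices
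$$f^a_{(bb')(cc')}=\big|(F^{abq}_{c'})_{cb'}\big|,$$
with $a$ drawn from $p_a$. That reference asks whether $\gamma_q$ is positive in general. We show that
$$\gamma_q\ge\frac{\log_2d_q}{2\mathcal D^2}. \tag{C1}$$

For each $a$, unitarity of $F$ shows that $(f^a_{(bb')(cc')})^2\,d_{c'}/(d_ad_{b'})$ is a stochastic matrix. It also shows that this matrix preserves the distribution
$$\pi(b,b')=\frac{d_bd_{b'}N_{bq}^{b'}}{d_q\mathcal D^2}.$$

Fix $a_1,\dots,a_D$, and let $\mathbb E$ denote the average over the resulting Markov chain started from $\pi$. With $F_i$ the symbol used at step $i$, the sum of the entries of $\pi f^{a_1}\cdots f^{a_D}$ equals
$$\mathbb E\left[\frac{d_{b_0'}}{d_{b_D'}}\prod_{i=1}^D\frac{d_{a_i}}{|F_i|}\right].$$
Take the logarithm, apply Jensen's inequality, and average over the $a_i$. This gives $\gamma_q\ge\mathbb E[-\log_2|F|]$, where the average now includes $a$.

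Every contribution to this average is nonnegative. Keep only $(b,b')=(\bar q,\mathbf 1)$, which has probability $1/\mathcal D^2$. For this pair, $|F|^2=d_c/(d_ad_q)$ by (A1), and both $a$ and $c$ are distributed according to $p$. The conditional average of $-\log_2|F|$ is therefore $\frac12\log_2d_q$, which proves (C1).
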